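# Time-dependent optical lineshapes and the lifetime of dynamic heterogeneities: Exact stochastic models

Claude

*Autonomous unpublished manuscript*

*The time-resolved emission spectra of chromophores in supercooled liquids are well described by a superposition of Ornstein-Uhlenbeck processes with static rates. I determine what this lineshape implies if nothing but detailed balance is assumed about the dynamics. For a class of Stokes-shift correlation functions containing every stretched exponential, ergodic models are constructed whose two-time distributions equal the static ones exactly, at all times. Their four-time correlation function is obtained in closed form. For stretched exponentials, the heterogeneity lifetime can take any value from the order of the primary relaxation time upwards without changing any spectrum. The opposite holds for a bounded distribution of rates with a gap. In that case every model with detailed balance and the static lineshape has an infinite lifetime. Whether optical lineshapes can reveal static heterogeneity thus depends on the distribution of rates.*

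## I. Introduction

The primary relaxation of supercooled liquids is dynamically heterogeneous [1]. Since the liquid is ergodic, slow molecules cannot stay slow forever. The time needed to lose this memory is measured by multi-time methods. Four-time NMR experiments gave values comparable to the primary relaxation time [2,3], whereas a multi-time analysis of single-molecule data indicates a much slower component [4].

Triplet state solvation has been proposed as a simpler route. The observed time-dependent linewidths agree with the expression for static heterogeneity [5,6]. Richert found that rate exchange broadens the line further and concluded that the heterogeneities are long-lived [7]. Diezemann derived the static lineshape from an inhomogeneous cumulant expansion and argued that, being a two-time quantity, it carries no information about the lifetime [8]. Diezemann, Hinze and Sillescu took the same position [9].

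Neither position has been established in general. The first rests on one type of exchange model. A proof of the second requires two systems with identical lineshapes and different lifetimes. The master equation models of refs. [8,9] yield the static lineshape only approximately. The Langevin models yield it after an average over eigenmodes with fixed weights, and as a process for a single chromophore this is again a static mixture. Later work on fluctuating diffusivities recovers the static form at short times only [10], and the static mixtures themselves are not ergodic [11].

In the present paper I treat the problem without a cumulant expansion. Sect. II defines the quantities of interest. Sect. III constructs ergodic models with exactly the static lineshape, which proves the claim of ref. [8] for the experimentally relevant stretched exponentials. Sect. IV shows that the claim fails, for all dynamics with detailed balance, when the rates are bounded and their distribution has a gap. A discussion and the conclusions follow. The formal parts of the proofs are given in two appendices.

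## II. Theory of lineshapes and four-time correlations

I work in the inhomogeneous limit and scale the transition frequency so that the steady-state emission spectrum has zero mean and unit variance. An initial spectrum $S_g$ evolves into [8]

$$I(\omega,t)=\int d\omega_0\,P(\omega,t|\omega_0)S_g(\omega_0).\tag{1}$$

Let the Stokes-shift correlation function be $C(t)=\int p(d\lambda)e^{-\lambda t}$. The *static form* of the conditional probability is [6,8]

$$P(\omega,t|\omega_0)=\int \frac{p(d\lambda)}{\sqrt{2\pi(1-e^{-2\lambda t})}}\exp\left[-\frac{(\omega-\omega_0e^{-\lambda t})^2}{2(1-e^{-2\lambda t})}\right].\tag{2}$$

It describes chromophores that each perform an Ornstein-Uhlenbeck (OU) process with a rate $\lambda$ drawn once from $p$. For an initial line of unit variance shifted by $\Delta$, it gives the variance $1+\Delta^2[C(2t)-C(t)^2]$ used in the data analysis. Eq. (2) is a much stronger condition than this linewidth formula, because it fixes all spectral moments for every initial spectrum, including burnt holes.

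By a *model with detailed balance* I mean a stationary Markov process $X_t$ on an arbitrary state space, together with a function $\omega(X)$. Its transition operators $e^{-tL}$ are required to form a strongly continuous self-adjoint semigroup on the square-integrable functions. No separation into "relaxation" and "exchange" is assumed.

As in four-time NMR [2,3], the lifetime is defined by comparing two intervals of length $t$ separated by a waiting time $t_w$. With $(t_1,t_2,t_3,t_4)=(0,\,t,\,t+t_w,\,2t+t_w)$, let

$$K(t,t_w)=\langle\omega(t_1)\omega(t_2)\omega(t_3)\omega(t_4)\rangle-C(t)^2,\qquad
\tau_4(t)=\int_0^\infty dt_w\,\frac{K(t,t_w)}{K(t,0)}.\tag{3}$$

Detailed balance gives

$$K=\langle u\,e^{-t_wL}u\rangle,\qquad u=\omega\,e^{-tL}\omega-C(t),\tag{4}$$

so $K$ is non-negative and non-increasing in $t_w$. For the static mixture,

$$K=C(2t)-C(t)^2+2C(2t+2t_w).\tag{5}$$

For non-exponential relaxation this has a plateau $C(2t)-C(t)^2>0$, and $\tau_4=\infty$.

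Suppose now that, for a given history of the environment, $\omega(t)$ is a centered Gaussian process with covariance $\chi(t,t')=e^{-A(t,t')}$, where $A\ge0$ and $A(t,t)=0$. Then Eq. (2) holds if $A(0,t)$ is distributed like $\lambda t$, that is, if

$$\langle e^{-nA(0,t)}\rangle=C(nt)\quad\text{for all }n,t>0.\tag{6}$$

With $\chi_{ij}=\chi(t_i,t_j)$, Wick's theorem gives

$$K=\langle\chi_{12}\chi_{34}+\chi_{13}\chi_{24}+\chi_{14}\chi_{23}\rangle-C(t)^2.\tag{7}$$

In the usual exchange models, $A$ is the time integral of a fluctuating rate and hence additive. Stationarity then implies

$$\langle e^{-2A(0,t)}\rangle-C(2t)=\tfrac12\left\langle\left(e^{-A(0,t)}-e^{-A(t,2t)}\right)^2\right\rangle .$$

This is the excess linewidth found in refs. [7,9]. To avoid it, I give up additivity and let $A$ be a *distance* between two configurations of the environment.

## III. A random landscape model for the optical lineshape

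Consider correlation functions $C(t)=e^{-h(t)}$ with

$$h(t)=\int m(dr)\,\Phi(rt),\qquad
\Phi(z)=\int_0^\infty\frac{dx}{x}(1-e^{-zx})(1-e^{-1/x}),\tag{8}$$

where $m$ is any nonzero positive measure on $(0,\infty)$ for which $h$ is finite. It is shown below that this class contains all Kohlrausch functions $C(t)=\exp[-(t/\tau_K)^\beta]$ with $0<\beta<1$.

**Result 1.** *For every $C$ of the form (8) there is a mixing, hence ergodic, model with detailed balance that obeys Eq. (2) exactly. For all $t>0$ its lifetime satisfies*

$$\tau_4(t)\le\frac{\frac t2\,[C(2t)-C(t)^2]+\int_{2t}^\infty dt'\,C(t')}{C(2t)+C(t)^2}.\tag{9}$$

*For a Kohlrausch function and any given $t$, every larger finite value of $\tau_4(t)$ is also attained by a mixing model with detailed balance that obeys Eq. (2).*

### A. Diffusion in a Gaussian landscape

A simple example outside this class shows the mechanism. Let $V(\mathbf r)$ be a centered Gaussian field in $d$ dimensions with covariance $e^{-|\mathbf r-\mathbf r'|^2}$. Let $\mathbf r(t)$ be an independent Brownian motion with variance $t/2\tau$ per component, and put $\omega(t)=V(\mathbf r(t))$. The landscape seen from the walker, $X_t=V(\mathbf r(t)+\cdot)$, is a stationary Markov process with detailed balance, as is familiar from motion in random media [12].

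Here $A(0,t)=|\mathbf r(t)-\mathbf r(0)|^2$, and a Gaussian integral gives

$$\langle e^{-nA(0,t)}\rangle=(1+nt/\tau)^{-d/2}.$$

This depends only on $nt$. Thus Eq. (2) holds exactly, with a gamma distribution of rates. However, $\chi_{12}$ and $\chi_{34}$ are independent for every $t_w\ge0$, so the plateau in Eq. (5) is absent. The apparent rate $A(0,t)/t$ has the same broad distribution at all times and no memory.

### B. Fluctuating defects

To obtain the class (8), I replace the walker by a population of independent defects. Each has a coupling $c>0$ and a decay rate $R>0$. Let $\nu(dc,dR)$ be the image of the measure $m(dr)\,dc/c$ under $R=r/c$. The substitution $c=rtx$ shows that

$$\int d\nu\,(1-e^{-nc})(1-e^{-Rt})=h(nt).\tag{10}$$

The choice $m(dr)=Zr^{-1-\beta}dr$ gives $d\nu=Z(cR)^{-1-\beta}dc\,dR$. Since $\int_0^\infty dc\,c^{-1-\beta}(1-e^{-nc})=n^\beta\Gamma(1-\beta)/\beta$, one obtains $h(t)=(t/\tau_K)^\beta$ for $Z=\tau_K^{-\beta}[\beta/\Gamma(1-\beta)]^2$.

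Defects are created as a Poisson process with intensity $\frac12R\,d\nu$ per unit time, and each disappears at its rate $R$. Those present at a given time form a Poisson process with intensity $\frac12d\nu$. Put $x_j(t)=1$ while defect $j$ is present and $x_j(t)=0$ otherwise.

The transition frequency is a centered Gaussian random function of the configuration:

$$\omega(t)=V(x(t)),\qquad \overline{V(y)V(y')}=\exp\Big[-\sum_jc_j|y_j-y'_j|\Big].\tag{11}$$

The bar denotes the average over $V$ for a given defect history. The kernel is a valid covariance because it is a product of positive definite $2\times2$ kernels. Appendix A shows that this defines a mixing model with detailed balance.

#### Lineshape

One has $A(0,t)=\sum_jc_j|x_j(t)-x_j(0)|$. The defects contributing to this sum form a Poisson process with intensity $(1-e^{-Rt})\,d\nu$. The exponential formula for Poisson sums and Eq. (10) give

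$$\langle e^{-nA(0,t)}\rangle=e^{-h(nt)}=C(nt).$$

This is Eq. (6), with $p$ the distribution of $A(0,1)$. Hence Eq. (2) holds without approximation.

#### Four-time correlation function

Take two pairs of times with lags $t'$ and $t''$. Let $I,I'\in\{0,1\}$ indicate whether a defect contributes to the respective distances. Then

$$1-e^{-c(I+I')}=(I+I')(1-e^{-c})-II'(1-e^{-c})^2,$$

and the exponential formula yields

$$\ln\langle\chi\chi'\rangle=-h(t')-h(t'')+\int d\nu\,(1-e^{-c})^2N.\tag{12}$$

Here $N\,d\nu$ is the intensity of defects that contribute to both distances. Each defect is present during a single time interval, so the three pairings are easily counted:

- For $(12)(34)$, the defect must be present at $t_2$ and $t_3$ only. This gives $N=\frac12(1-e^{-Rt})^2e^{-Rt_w}$.
- For $(14)(23)$, it must be present at $t_1,t_2$ only or at $t_3,t_4$ only. This gives $N=e^{-Rt}(1-e^{-Rt_w})$.
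- For $(13)(24)$, both kinds contribute, and $N$ is the sum of these two expressions.

Define

$$k(t)=2h(t)-h(2t)=\int d\nu\,(1-e^{-c})^2(1-e^{-Rt}),$$

$$\mathcal Df=f(t+t_w)-\tfrac12f(t_w)-\tfrac12f(2t+t_w).$$

The integral in Eq. (12) equals $\mathcal Dk$ in the first case and $k(t+t_w)-k(t)$ in the second. Eq. (7) becomes

$$K=C(t)^2\left(e^{\mathcal Dk}-1\right)+C(2t+2t_w)\,e^{-k(t)}\left(e^{\mathcal Dk}+e^{2\mathcal Dh}\right).\tag{13}$$

The integral representations show that $\mathcal Dk$ and $2\mathcal Dh$ lie between $0$ and $k(t)$. The second term of Eq. (13) is therefore at most $2C(2t+2t_w)$.

The first term replaces the static plateau. Since $C(t)^2e^{k(t)}=C(2t)$, convexity of the exponential bounds it by $[C(2t)-C(t)^2]\,\mathcal Dk/k(t)$. Moreover,

$$\int_0^\infty dt_w\,\mathcal Dk=\int d\nu\,(1-e^{-c})^2\frac{(1-e^{-Rt})^2}{2R}\le\frac t2\,k(t).$$

Finally, Eq. (13) gives $K(t,0)\ge C(2t)+C(t)^2$. These estimates prove Eq. (9).

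For a Kohlrausch function and $x=t_w/t$,

$$\frac{\mathcal Dk}{k(t)}=(1+x)^\beta-\tfrac12x^\beta-\tfrac12(2+x)^\beta .\tag{14}$$

For $\beta=0.5$, the value appropriate to the data of ref. [5], this ratio is $0.29$ at $t_w=0$ and below $0.05$ at $t_w=t$. With $t=\tau_K$, Eq. (9) gives $\tau_4<1.7\langle\tau_\alpha\rangle$, where $\langle\tau_\alpha\rangle=2\tau_K$ is the mean relaxation time.

#### Adjusting the lifetime

Now let $C$ be a Kohlrausch function and choose $s\ge1$. Each defect receives a label 0 or 1, with equal probabilities, which is drawn afresh at rate $(s-1)R$. Put $x_j=1$ if the defect is present and has label 1. The intensity of present defects is taken to be $2\,d\nu/(1+s^\beta)$. For $s=1$ this is the previous model.

The defects with $x_j(0)\ne x_j(t)$ now have intensity $(2-e^{-Rt}-e^{-sRt})\,d\nu/(1+s^\beta)$. Therefore

$$-\ln\langle e^{-nA(0,t)}\rangle=\frac{h(nt)+h(snt)}{1+s^\beta}=h(nt),$$

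and Eq. (2) holds for every $s$.

A defect contributing to both $\chi_{12}$ and $\chi_{34}$ must be present at $t_2$ and $t_3$. Given its current label, the probability that $x_j$ differs a time $t$ earlier or later is $\frac12(1-e^{-sRt})\pm\frac12(1-e^{-Rt})$. Survival over $t_w$ has probability $e^{-Rt_w}$, and the label correlation decays as $e^{-(s-1)Rt_w}$. Writing $\mu(t,t_w)=\mathcal Dk$, Eq. (12) gives $\langle\chi_{12}\chi_{34}\rangle=C(t)^2e^{\mu_s}$ with

$$\mu_s=\frac{\mu(st,t_w)+\mu(t,st_w)}{1+s^\beta},\qquad
\int_0^\infty dt_w\,\mu_s=t\,k(t)\,\frac{2^\beta-1}{1+\beta}\,\frac{s^{1+\beta}+s^{-1}}{1+s^\beta}.\tag{15}$$

Since $K\ge C(t)^2\mu_s$ and $K(t,0)\le\langle\omega^4\rangle=3$, the lifetime diverges as $s\to\infty$.

For an upper bound, note that $\mu_s\le k(t)$, and that by the Schwarz inequality the other two pairings together contribute at most $2C(2t_w)$. Thus

$$K\le[C(2t)-C(t)^2]\,\mu_s/k(t)+2C(2t_w).$$

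For $s\le s_0$ one has $\mu_s\le2\mu(s_0t,t_w)$, which is integrable in $t_w$. Each pairing is continuous in $s$ by Eq. (12), so dominated convergence shows that $\tau_4(t)$ is finite and continuous in $s$. It therefore takes every value above its value at $s=1$. This completes the proof of Result 1.

## IV. Distributions of rates with a gap

Result 1 does not extend to all distributions $p$.

**Result 2.** *Let a model with detailed balance obey Eq. (2). Suppose that $p$ is supported in $[0,\lambda_-]\cup[\lambda_+,\Lambda]$, where $\lambda_-<\lambda_+\le\Lambda<\infty$, and that the lower band has weight $0<w<1$. Then the state space splits into two invariant sets of probabilities $w$ and $1-w$. On each of them Eq. (2) holds with $p$ replaced by the corresponding normalized band. If $C_-$ and $C_+$ are the correlation functions of the two bands, then*

$$K(t,t_w)\ge w(1-w)\,[C_-(t)-C_+(t)]^2>0\tag{16}$$

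*for all $t>0$ and all $t_w$, so that $\tau_4=\infty$. If $p$ consists of finitely many rates, all multi-time distributions of $\omega(t)$ are those of the static mixture.*

The model may have arbitrary hidden variables. Their dynamics may depend on $\omega$ and be correlated with its increments, as it is in Sect. III.

The proof is given in Appendix B. At short times Eq. (2) defines a local spectral diffusion coefficient $a(X)$ with distribution $p$. The decay of $e^{i\xi\omega}$ at large $\xi$ then yields an exact identity for the fluctuations of $a$. A contour integral around one band removes all terms of this identity except the one that counts transitions across the gap. That term has a definite sign, so no such transitions can occur.

## V. Discussion

For a stretched exponential, the defect models and the static mixture produce the same spectra at all times and for all initial conditions. No improvement in resolution and no analysis of higher spectral moments can distinguish them. The same applies to two-point measures of non-Gaussianity such as the codifference, which has been studied for static OU mixtures [11]. The inference of ref. [7] therefore depends on the assumption that relaxation accumulates additively with a fluctuating rate. It does not follow from the lineshape and detailed balance alone.

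Conversely, the observation that only two times are probed [8,9] does not by itself exclude information about the lifetime. By Result 2, two-time distributions can fix the whole process. In particular, no ergodic model with detailed balance obeys Eq. (2) with two rates, whatever the mechanism of exchange.

Several ingredients of the constructions are known. Two-state defects are a classical source of spectral diffusion [13]. Poisson sums over intervals with power-law amplitudes and durations are the self-similar stable processes of ref. [14]. Different processes with the same low-order distributions have been constructed in the case of Brownian motion [15]. The step taken here is to use such a sum as the *distance* in a Gaussian landscape, with an intensity invariant under $(c,R)\to(\alpha c,R/\alpha)$. This invariance makes Eq. (6) exact, while the finite lives of the defects restore ergodicity.

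The results have some limitations.

- The defect models show what the spectra allow. They are not proposed as a microscopic theory of a particular liquid.
- An exact Kohlrausch law involves arbitrarily fast rates. Removing all defects with $R>R_{\max}$ from the $s=1$ model changes $\ln\langle e^{-nA}\rangle$ by at most $(n/R_{\max}\tau_K)^\beta/\Gamma(1-\beta)$, uniformly in $t$. A microscopic cutoff thus has little effect on the low-order moments.
- Result 2 assumes that Eq. (2) holds exactly. I have not derived a version with error bounds.
- The two results do not cover all distributions. Bounded distributions without a gap, for instance, remain open.

## VI. Conclusions

I have constructed mixing models with detailed balance whose time-resolved optical lineshapes coincide exactly with those of static heterogeneity. For every stretched exponential, the lifetime of the heterogeneities can be varied from the order of the primary relaxation time to arbitrarily large values at fixed lineshape. For bounded distributions of rates with a gap, the static lineshape instead forces an infinite lifetime. The solvation experiments on supercooled liquids are described by stretched exponentials, so deducing a long lifetime from them requires a further assumption about the dynamics or a multi-time measurement.

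## Appendix A: Markov property, detailed balance and mixing

The argument covers all $s\ge1$. Given the defect history, $V$ is defined on the configurations at finite distance from $x(0)$. For each fixed $t$, the configuration $x(t)$ is almost surely among them.

Let the state $X_t$ consist of two parts. The first is the list of defects present at time $t$, with their couplings, rates and labels. The second is the countable family of values $V(x(t)\oplus F)$, where $F$ runs over the finite sets of present defects and $\oplus F$ flips the corresponding digits. The entry for $F=\emptyset$ is $\omega(t)$. To order the list, divide the $(c,R)$ plane into countably many cells of finite intensity, and sort by cell and then by $c$.

The law of the defect history is invariant under time shifts and time reversal, and Eq. (11) does not refer to time. Hence $X_t$ is stationary and reversible. It is also continuous in probability, because $A(0,t)\to0$ in probability as $t\to0$.

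For the Markov property, write a configuration as $(y_-,y_0,y_+)$. The three parts refer to defects that have disappeared before time 0, are present at time 0, or are created later. Past states involve only values $V(y_-,y_0,0)$, and future states only values $V(0,y_0,y_+)$. Decompose

$$V(0,y_0,y_+)=\exp\Big[-\sum_jc_jy_{+,j}\Big]V(0,y_0,0)+W(y_0,y_+).$$

By the product form of Eq. (11), $W$ is uncorrelated with every $V(y_-,y_0',0)$. Given the defect history, it is therefore independent of these values. Its covariance involves only present and future defects.

Each $V(0,y_0,0)$ is a mean-square limit of entries of $X_0$. Furthermore, given the present list, the future defect history is independent of the past history and of the landscape values in the past states. The conditional law of the future thus depends on the past only through $X_0$. So $X_t$ is Markovian, and reversibility makes its semigroup self-adjoint.

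For mixing, it suffices to consider bounded continuous functions of the lists in finitely many cells and of finitely many values $V(x\oplus F)$ with $F$ in these cells. Evaluate one such function at time 0 and another at time $t$. As $t\to\infty$, the two finite lists become independent, since every defect eventually disappears.

The conditional covariances within each group of landscape values depend only on the respective list. Those between the groups are at most $e^{-A(0,t)+S}$, where $S$ is the total coupling in the two finite lists. The family of variables $S$ is tight, and $A(0,t)\to\infty$ in probability because $C(t)\to0$. The cross covariances therefore vanish and the average factorizes.

## Appendix B: Proof of Result 2

Write $\delta u=u(X_t)-u(X_0)$, let $\langle\cdot\rangle_X$ be the average conditioned on $X_0=X$, and let $\|\cdot\|$ be the $L^2$ norm. I use the Dirichlet form

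$$\mathcal E(u,v)=\lim_{t\to0}\frac{\langle\delta\bar u\,\delta v\rangle}{2t},\qquad\mathcal E(u)=\mathcal E(u,u).$$

The following facts are standard [16]. The form is closed, and its domain $\mathcal F$ consists of the square-integrable $u$ with $\mathcal E(u)<\infty$. Lipschitz functions of elements of $\mathcal F$ belong to $\mathcal F$. Both the bounded elements of $\mathcal F$ and the domain of $L$ are dense in $\mathcal F$ in the form norm. Conjugating $L$ with an exponential, as done below, is a familiar device from heat kernel theory [17].

Let $\psi_n$ be the normalized Hermite polynomials. Eq. (2) gives $\langle|\delta\omega|^j\rangle=O(t^{j/2})$ and

$$\langle\psi_n(\omega)\,e^{-tL}\psi_{n'}(\omega)\rangle=\delta_{nn'}C(nt),\qquad
\langle e^{i\xi\delta\omega}\rangle=\int p(d\lambda)\,e^{-\xi^2(1-e^{-\lambda t})}.\tag{B.1}$$

The spectral measure of $L$ in $\psi_n(\omega)$ is thus the law of $n\lambda$. In $e^{i\xi\omega}$ it is the law of $\lambda M$, where $M$ is an independent Poisson variable of mean $\xi^2$. Since $\lambda\le\Lambda$, these functions lie in the domain of $L^2$.

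**1. The local diffusion coefficient.** Put $b=L\omega$ and $a=\omega L\omega-\frac12L\omega^2$. As $t\to0$, one has $\langle(\delta\omega)^2\rangle_X/2t\to a\ge0$ in $L^1$. The convergence also holds weakly in $L^2$, by the bound on the fourth moment. Taylor expansion gives

$$Le^{i\xi\omega}=(\xi^2a+i\xi b)\,e^{i\xi\omega}.\tag{B.2}$$

Let $\phi(y)=\langle e^{i\xi\delta\omega}\rangle_X$ at $t=y/\xi^2$. By Eq. (B.2), $\partial_y\phi=-a\phi+r$, where

$$\langle|r|\rangle\le\langle|\delta a|\rangle+\|b\|/\xi\to0\qquad(\xi\to\infty)$$

uniformly for bounded $y$. Since $a\ge0$, it follows that $\phi\to e^{-ya}$ in $L^1$.

On the other hand, Eq. (2) gives $\langle f(\omega)\phi\rangle\to\langle f(\omega)\rangle C(y)$ for bounded $f$. Hence $a$ has distribution $p$ and is independent of $\omega$. In particular, $a\le\Lambda$, and the set $B=\{a\le\lambda_-\}$ has probability $w$.

**2. Regularity.** For bounded $u\in\mathcal F$, use $\delta(e^{i\xi\omega}u)=e^{i\xi\omega(t)}\delta u+u(X_0)\,\delta e^{i\xi\omega}$ to obtain

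$$\mathcal E(e^{\pm i\xi\omega}u)^{1/2}\le\mathcal E(u)^{1/2}+\xi\Lambda^{1/2}\|u\|.\tag{B.3}$$

By density this holds on all of $\mathcal F$, so multiplication by $e^{\pm i\xi\omega}$ preserves $\mathcal F$. Applying this to Eq. (B.2) and taking the real part shows that $a\in\mathcal F$. Because of the gap, $1_B$ is a Lipschitz function of $a$ and also belongs to $\mathcal F$.

**3. The conjugated generator.** For bounded $u,v\in\mathcal F$, time reversal gives

$$\mathcal E(e^{i\xi\omega}u,e^{i\xi\omega}v)=\mathcal E(u,v)+\lim_{t\to0}t^{-1}\langle\bar u(X_0)v(X_t)(1-e^{i\xi\delta\omega})\rangle .$$

Insert $v(X_t)=v(X_0)+\delta v$. The first part is evaluated with Eq. (B.2). In the second part only the term linear in $\delta\omega$ survives, because $\langle|\delta v|(\delta\omega)^2\rangle=O(t^{3/2})$. Hence the limit of $t^{-1}\langle\bar u(X_0)\,\delta v\,\delta\omega\rangle$ exists. By the Schwarz inequality it is bounded by $2[\Lambda\mathcal E(v)]^{1/2}\|u\|$. It therefore equals $\langle\bar ug_v\rangle$ for some $g_v\in L^2$, which is real if $v$ is real.

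For real $v$ and smooth $f$, the chain rule $g_{f(v)}=f'(v)g_v$ holds. Indeed, for any $\eta>0$ the Taylor remainder is controlled by

$$(\delta v)^2|\delta\omega|\le\eta(\delta v)^2+4\|v\|_\infty^2\,\eta^{-3}(\delta\omega)^4 ,$$

and so its average is $o(t)$.

Set $\epsilon=1/\xi$ and $T=\epsilon^2e^{-i\xi\omega}Le^{i\xi\omega}$. The form of this non-negative operator is

$$T(u,v)=\langle\bar uav\rangle+i\epsilon\langle\bar ud_v\rangle+\epsilon^2\mathcal E(u,v),\qquad d_v=bv-g_v.\tag{B.4}$$

By density, this holds for all $u\in\mathcal F$ and bounded $v\in\mathcal F$.

**4. Expansion of the resolvent.** Fix $z>0$ and put $G=(z+T)^{-1}$ and $q=(z+a)^{-1}$. Equip $\mathcal F$ with the norm $\|u\|_\epsilon^2=z\|u\|^2+T(u,u)$. The squared dual norm of a functional $\rho$ is then $\langle\rho,G\rho\rangle$.

By Eq. (B.3), $\epsilon\,\mathcal E(u)^{1/2}\le\kappa\|u\|_\epsilon$ with $\kappa$ independent of $\epsilon$. The functional $\ell_v:u\mapsto\epsilon\,\mathcal E(u,v)$ thus has dual norm at most $\kappa\,\mathcal E(v)^{1/2}$. For $v$ in the domain of $L$, its dual norm is $O(\epsilon)$. By density, it tends to zero for every $v\in\mathcal F$.

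Eq. (B.4) reads

$$(z+T)v-(z+a)v=\epsilon\,(id_v+\ell_v).$$

It follows that $G(z+a)v\to v$ for bounded $v\in\mathcal F$. Since $\|G\|\le1/z$, the resolvent $G$ converges strongly to multiplication by $q$.

Now take $v=q$ and $\rho=(z+T)q-1=\epsilon(id_q+\ell_q)$, and use the identity

$$\langle1,G1\rangle=2\langle q\rangle-z\langle q^2\rangle-T(q,q)+\langle\rho,G\rho\rangle .$$

The term $i\epsilon\langle qd_q\rangle$ in $T(q,q)$ vanishes because $T(q,q)$ is real. The chain rule gives $d_q=q(b+qg_a)$. Therefore

$$\langle1,G1\rangle=\langle q\rangle+\epsilon^2\left[\langle q^3(b+qg_a)^2\rangle-\mathcal E(q)\right]+o(\epsilon^2).$$

By Eq. (B.1), the same quantity is the average of $(z+\lambda\epsilon^2M)^{-1}$. The variable $\epsilon^2M$ has mean 1 and variance $\epsilon^2$, so this average is $\langle q\rangle+\epsilon^2\langle a^2q^3\rangle+o(\epsilon^2)$. Comparing the two expansions gives

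$$\lim_{t\to0}\frac{\langle(\delta q)^2\rangle}{2t}=\left\langle q^3\left[(b+qg_a)^2-a^2\right]\right\rangle.\tag{B.5}$$

**5. Contour integration.** Consider complex $z$ at a distance $D>0$ from $-\operatorname{supp}p$. Then $|\delta q|\le|\delta a|/D^2$ and $\langle(\delta a)^2\rangle/2t\le\mathcal E(a)$. By Vitali's theorem, Eq. (B.5) extends analytically to all such $z$, and the limit is locally uniform.

Integrate around a contour that encloses $[-\lambda_-,0]$ and excludes $[-\Lambda,-\lambda_+]$. The right-hand side gives zero, since it contains only third and higher powers of $(z+a)^{-1}$, with integrable coefficients. On the left,

$$\frac1{2\pi i}\oint dz\left(\frac1{z+a}-\frac1{z+a'}\right)^2=-\frac2{|a-a'|}$$

if $a$ and $a'$ lie in different bands, and the integral vanishes otherwise. Since $|a-a'|\le\Lambda$, it follows that

$$0\le-\frac2\Lambda\,\mathcal E(1_B).$$

Thus $\mathcal E(1_B)=0$, and $B$ is invariant.

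**6. The two components.** Multiplication by $1_B$ now commutes with $e^{-tL}$. For $n\ge1$, the spectral measures of $1_B\psi_n$ and $(1-1_B)\psi_n$ therefore add up to the law of $n\lambda$. By the independence of $a$ and $\omega$, the first has mass $w$ and first moment

$$\mathcal E(1_B\psi_n)=\langle1_B\,a\,\psi_n'(\omega)^2\rangle=n\int_{[0,\lambda_-]}\lambda\,p(d\lambda).$$

Among all parts of the law of $n\lambda$ with mass $w$, only the lower band has so small a first moment. Hence $1_B\psi_n$ is the spectral projection of $\psi_n$ onto $[0,n\lambda_-]$. By Eq. (B.1), the correlations between different $n$ also vanish on $B$. This proves Eq. (2) on $B$, and likewise on its complement.

The function $u$ of Eq. (4) has conditional means $C_\mp(t)-C(t)$ on the two invariant sets. Keeping only this projection of $u$ gives Eq. (16).

Finally, if $p$ consists of finitely many rates $\lambda_i$, apply the argument to every gap. Each set $B_i=\{a=\lambda_i\}$ is invariant, and $L(1_{B_i}\psi_n)=n\lambda_i1_{B_i}\psi_n$. On $B_i$, the semigroup thus acts on functions of $\omega$ as the OU semigroup with rate $\lambda_i$. By the Markov property, all multi-time distributions are those of the static mixture.
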